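# Derived Ext and the Universal Coefficient Theorem in Univalent Foundations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the universal coefficient theorem for cohomology in homotopy type theory (HoTT), as a spectral sequence valid for every type, ring and module. No form of choice, resizing or Whitehead's principle is used. A countermodel shows that the theorem cannot be proved with Yoneda Ext groups. We therefore construct new Ext groups, which are small in every degree and agree with Yoneda's in degrees zero and one. They are the homotopy groups of iterated deloopings of the type of short exact sequences. The construction replaces the coherent action of a ring by the action of a single group. It also defines the unbounded derived category of any ring in HoTT, which we show interprets as the ∞-category of module spectra in every ∞-topos.

## 1 Introduction

Homology and cohomology can both be defined in HoTT using Eilenberg–Mac Lane spaces [Gra18, vD18]. The universal coefficient theorem, which relates them, has been missing. Its classical proof uses the chain complex of a space and the projectivity of free modules, and neither is available. Van Doorn [vD18] observes that even the correct statement is unclear, and Christensen and Scoccola [CS23] list the theorem among the tools which synthetic homology lacks.

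Flaten [Fla23] and Christensen and Flaten [CF23] developed Yoneda's Ext groups in HoTT, and the latter paper names a universal coefficient spectral sequence as its goal. They show that $\mathrm{Ext}^1$ is small, and that it is the set of components of a type which carries fibre sequences. In higher degrees their groups are a priori large, and are only defined as set quotients. A natural remedy is to work in the derived category. However, an object of that category is a spectrum with a coherent ring action, and no general way of expressing such infinite coherence in HoTT is known [Buc19].

We avoid the coherence problem by using group actions, which are simply families over a type. For a ring $R$ we define a connected 1-type $Z$ carrying a family $V$ of free right $R$-modules, and we put
$$\mathsf E^n_R(B,A) :\equiv \prod_{z:Z}\big(K(V_z\otimes_R B,1)\to_* K(V_z\otimes_R A,n+1)\big),\qquad \mathrm{DExt}^n_R(B,A):\equiv \pi_0\,\mathsf E^n_R(B,A).$$
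These types are small. In Section 3 we prove the key fact that $\mathsf E^n_R(R,A)\simeq K(A,n)$. Informally, equivariance removes the Steenrod operations and leaves only the $R$-linear maps. In Section 4 we identify $\mathsf E^1_R(B,A)$ with the type of short exact sequences, and we extend the fibre sequence of [Fla23] to all degrees. Section 5 contains our main result.

**Theorem 15.** *For every ring $R$, $R$-module $A$ and type $X$, there is a convergent first-quadrant spectral sequence, natural in $X$ and $A$:*
$$E_2^{p,q}=\mathrm{DExt}^p_R(H_q(X;R),A)\ \Longrightarrow\ H^{p+q}(X;A).$$

The familiar short exact sequence follows for types with finitely presented integral homology (Corollary 17). With Yoneda Ext in place of $\mathrm{DExt}$, the theorem fails in a presheaf model (Proposition 18).

In Section 6 we define a type $\mathsf D(R)$ of families of spectra over $Z$, and we justify calling it the derived category.

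**Theorem 21.** *Let $R$ be a ring in an ∞-topos $\mathcal X$. The functor $N\mapsto V\otimes_R N$ from $R$-module spectra in $\mathcal X$ to spectra in $\mathcal X/Z$ is fully faithful. Its image consists of the objects satisfying the condition which defines $\mathsf D(R)$.*

The closest classical results are the theorems of Dundas and McCarthy [DM94] and Scorichenko (see [Dja09]). They relate the twisted homology of general linear groups to functor homology, and they suggested our construction. We do not use them: the proofs here are independent, and use neither bar constructions nor resolutions. Derived functors in HoTT under the axiom of choice are treated in [Eck26].

**Notation and conventions.** We work in the type theory of [Uni13], with univalence, pushouts and truncations. Degrees are internal natural numbers. We fix a universe whose types we call **small**. Rings and modules are small sets, and modules are left modules unless we say otherwise. We write $M^{(\mathbb N)}$ for a countable direct sum of copies of $M$, and $\mathrm{YExt}$ for the Yoneda Ext of [Fla23, CF23]. The subscript $R$ is often omitted.

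Proposition 18 and Section 6.2 concern Grothendieck ∞-toposes. They use a classical metatheory and, like [CF23], the usual interpretation of HoTT [Shu19]. Everything else is proved in HoTT.

## 2 Preliminaries

### 2.1 Cohomology and Connectivity

For $n\geq1$, the pointed maps $K(M,n)\to_*K(M',n)$ form the set $\mathrm{Hom}(M,M')$ [BDR18]. The functor $K(-,n)$ preserves finite products and takes short exact sequences to fibre sequences. We put $K(M,0):\equiv M$.

A **local system** on a type $P$ is a family $M$ of abelian groups. Its cohomology is $H^n(P;M):\equiv\pi_0\prod_{p}K(M_p,n)$. We have the usual long exact sequence in $M$, and the Mayer–Vietoris sequence of a pushout. Pullbacks of $M$ are again denoted by $M$.

For a family $Y$ of pointed types over $P$, we write
$$\langle Y,M\rangle_n:\equiv\prod_{p:P}\big(Y_p\to_*K(M_p,n)\big).$$
This is a pointed $n$-type, and $\Omega\langle Y,M\rangle_{n+1}\simeq\langle Y,M\rangle_n$. Its components are the **reduced** classes in $H^n(\sum_pY_p;M)$, meaning those which vanish on the section of base points.

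We use three standard facts [Uni13, Rij17].

- Precomposition with an $r$-connected map is an equivalence on maps into an $r$-type.
- The join $Y*Y'$ of an $i$-connected and a $j$-connected type is $(i+j+2)$-connected.
- For a fibre sequence $Y'\to Y\to Y''$, the map from the cofibre $Y/Y'$ to $Y''$ has fibre $Y'*\Omega Y''$.

In particular, the counit $\Sigma\Omega Y\to Y$ is $2m$-connected when $Y$ is $m$-connected.

**Lemma 1.** *Let $m\geq2$, and let $Y'\to Y\to Y''$ be a fibre sequence of families of $(m-1)$-connected pointed types. For $n\leq2m-1$ we have a fibre sequence $\langle Y'',M\rangle_n\to\langle Y,M\rangle_n\to\langle Y',M\rangle_n$.*

*Proof.* The fibre of the second map is $\langle Y/Y',M\rangle_n$, and $Y/Y'\to Y''$ is $(2m-1)$-connected. ∎

### 2.2 Sequential Limits and Colimits

Sequential colimits commute with Σ-types, loop spaces and truncations, and they preserve truncatedness and connectedness [SDR20]. It follows that $K(-,n)$ commutes with them.

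Limits need more care, since the Milnor sequence depends on countable choice. The next lemma is our substitute. For $\theta:X\to_*X$, write $\lim X$ for the limit of the tower $\cdots\xrightarrow{\theta}X\xrightarrow{\theta}X$.

**Lemma 2.** *Let $X$ be a truncated pointed type with $\pi_1X$ abelian. Suppose that $\pi_j\theta$ is idempotent for all $j\geq1$. Then the projection $\lim X\to X$ identifies $\pi_j(\lim X)$ with the image $I_j$ of $\pi_j\theta$, for all $j\geq1$.*

*Proof.* Let $X_j$ be the $(j-1)$-connected cover of $X$. The map $\theta$ acts on the fibre sequence $X_{j+1}\to X_j\to K(\pi_jX,j)$. The base is $K(I_j,j)\times K(\ker\pi_j\theta,j)$, and $\theta$ is the identity on the first factor and constant on the second. Limits commute with fibres, so we get fibre sequences
$$\lim X_{j+1}\to\lim X_j\to K(I_j,j).$$
For large $j$ the type $X_j$ is contractible. By downward induction, $\lim X_j$ is $(j-1)$-connected and has $\pi_i=I_i$ for $i\geq j$. Finally, $\lim X_1\to\lim X$ is an embedding. ∎

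## 3 Derived Ext

### 3.1 The Ext Types

Fix a ring $R$, and let $L$ be the right module $R^{(\mathbb N)}$. Let $\mathcal B$ be the type of right modules which are merely isomorphic to $L$. It is equivalent to $K(\mathrm{Aut}\,L,1)$, so we treat it as small. It is closed under $W\oplus W'$, $W\oplus R$ and $W^{(\mathbb N)}$.

For $W:\mathcal B$ we abbreviate $W\otimes_RB$ to $WB$. The functor $B\mapsto WB$ is exact, since $LB\cong B^{(\mathbb N)}$.

Let $Z$ be the colimit of $\mathcal B\to\mathcal B\to\cdots$, where each map sends $W$ to $W\oplus L$. Write $\iota_k:\mathcal B\to Z$ for the inclusions. Then $Z$ is a small connected 1-type, pointed by $z_0:\equiv\iota_0L$. Put $L^\infty:\equiv L^{(\mathbb N)}$, and let $c:L\oplus L^\infty\cong L^\infty$ be the shift. We define
$$V:Z\to\mathcal B,\qquad V_{\iota_kW}:\equiv W\oplus L^\infty,$$
gluing along $1\oplus c:W\oplus L\oplus L^\infty\cong W\oplus L^\infty$. Each module $B$ gives a local system $VB$ on $Z$.

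**Definition 3.** For modules $A$ and $B$ and $n:\mathbb N$, the **Ext type** is $\mathsf E^n(B,A):\equiv\langle K(VB,1),VA\rangle_{n+1}$. The **derived Ext group** is $\mathrm{DExt}^n(B,A):\equiv\pi_0\mathsf E^n(B,A)$.

These are small, independent of the universe, and functorial in both variables. We have $\Omega\mathsf E^{n+1}\simeq\mathsf E^n$, so each $\mathrm{DExt}^n(B,A)$ is an abelian group. The rest of this section proves the following.

**Theorem 4.** *Let $A$ and $B$ be modules.*

(a) *The map $\mathrm{Hom}_R(B,A)\to\prod_z\mathrm{Hom}(V_zB,V_zA)\simeq\mathsf E^0(B,A)$ is a bijection.*

(b) *For $m\geq1$, looping is an equivalence $\langle K(VB,m+1),VA\rangle_{n+1}\simeq\langle K(VB,m),VA\rangle_n$. Hence $\mathsf E^n(B,A)\simeq\langle K(VB,m),VA\rangle_{m+n}$.*

(c) *For $n\geq1$ we have $\mathrm{DExt}^n(R,A)=0$. Hence $\mathsf E^n(R,A)\simeq K(A,n)$ for all $n$.*

### 3.2 An Acyclic Type

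Fix a module $B$ and $m\geq1$, and consider the connected types
$$Q:\equiv\sum_{W:\mathcal B}K(WB,m),\qquad Q_\infty:\equiv\sum_{z:Z}K(V_zB,m).$$

A **pair** $a=(W,x)$ over a type $P$ consists of a family $W:P\to\mathcal B$ and a class $x:H^m(P;WB)$. By univalence, isomorphism classes of pairs are homotopy classes of maps $P\to Q$. Let $T$ be a local system on $\mathcal B$. A class $\psi:H^n(Q;T)$ is then the same as an assignment of a class $\psi(a):H^n(P;T_W)$ to each pair, compatible with pullback and with isomorphisms of pairs.

Pairs have a direct sum $(W,x)\oplus(W',x'):\equiv(W\oplus W',(x,x'))$, which is represented by a map $Q\times Q\to Q$. It is associative and commutative up to isomorphism. We point $Q$ by $e:\equiv(L,0)$, and we note that $e\oplus e\cong e$. Let $s:Q\to Q$ be the map $a\mapsto a\oplus e$.

The inclusions $W\to W\oplus L^\infty$ give maps $j_k:Q\to Q_\infty$ over $\iota_k$. These induce an equivalence
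$$\mathrm{colim}\big(Q\xrightarrow{s}Q\xrightarrow{s}\cdots\big)\simeq Q_\infty.\tag{1}$$
Indeed, by [SDR20] the fibre of the left side over $\iota_0W$ is $\mathrm{colim}_k\,K((W\oplus L^k)B,m)$. This is $K((W\oplus L^\infty)B,m)$, and $Z$ is connected.

The tautological pair $(V,x)$ over $Q_\infty$ pulls back along $j_0$ to $a\oplus(L^\infty,0)\cong a\oplus e$, where $a$ is the tautological pair over $Q$. Thus $s$ factors through $Q_\infty$.

The next lemma combines the Eilenberg swindle with a shearing argument which Quillen used for affine groups [Qui76].

**Lemma 5.** *Let $\chi$ be an isomorphism-invariant function from pairs over $P$ to a group, such that $\chi(a\oplus b)=\chi(a)\chi(b)$. Then $\chi$ is trivial.*

*Proof.* From $W\oplus W^{(\mathbb N)}\cong W^{(\mathbb N)}$ we get $\chi(W,0)=1$. The automorphism $(w,w')\mapsto(w,w'+w)$ gives $(W,x)\oplus(W,0)\cong(W,x)\oplus(W,x)$. Hence $\chi(W,x)=\chi(W,0)$. ∎

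The following induction is modelled on classical proofs that certain groups are acyclic [Wag72, BDH80].

**Proposition 6.** *For every abelian group $M$ and $n\geq1$, we have $H^n(Q_\infty;M)=0$.*

*Proof.* We show by strong induction on $n\geq 1$ that $s^*$ vanishes on $H^n(Q;M)$ for all $M$. Let $\alpha:Q\to K(M,n)$, and put $Y:\equiv(Q\to_*K(M,n))$. This is a loop space, and it is an $(n-1)$-type since $Q$ is connected. Define
$$g:Q\to Y,\qquad g(a)(b):\equiv\alpha(a\oplus b)-\alpha(a\oplus e).$$

Let $Y_j$ be the $(j-1)$-connected cover of $Y$ at $g(e)$. The map $g$ lifts to $Y_1$. Suppose that $1\leq j<n$ and $h:Q\to Y_j$. By induction, the composite of $h\circ s$ with $Y_j\to K(\pi_jY,j)$ is merely null. So $h\circ s$ merely lifts to $Y_{j+1}$. As $Y_n$ is contractible, we conclude that $g\circ s^n$ is merely constant.

We compare $g(s^na)$ with $g(s^ne)$, using $e\oplus e\cong e$. For all pairs $a$ and $b$, this gives an equality of cohomology classes
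$$\alpha(a\oplus b\oplus e)-\alpha(a\oplus e)=\alpha(b\oplus e)-\alpha(e).$$
The class $\alpha(e)$ is zero, being pulled back from a point. Therefore $a\mapsto\alpha(a\oplus e)$ is additive, and it vanishes by Lemma 5. This completes the induction.

On $H^0(Q;M)=M$ the map $s^*$ is the identity. The claim now follows from (1) and Lemma 2, applied to the type $Q\to K(M,n+1)$. ∎

**Corollary 7.** *Let $M$ be a local system on $P$, and let $\gamma:H^n(P\times Q;M)$. The pullback of $\gamma$ along $(\mathrm{id},b\oplus e):P\to P\times Q$ does not depend on the pair $b$ over $P$.*

*Proof.* The constants map $K(M_p,n)\to(Q_\infty\to K(M_p,n))$ is an equivalence. For $n=0$ this is connectedness of $Q_\infty$. For $n\geq1$ it follows from Proposition 6 and Whitehead's theorem for truncated types. Hence $H^n(P;M)\cong H^n(P\times Q_\infty;M)$. Since $s$ factors through $Q_\infty$, the class $(\mathrm{id}\times s)^*\gamma$ is pulled back from $P$. ∎

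### 3.3 Linear Operations

A class on $Q$ is compatible with isomorphisms of modules. We now show that after adding a summand $L$, it becomes compatible with all homomorphisms.

**Definition 8.** A class $\varphi:H^n(Q;WA)$ is a **linear operation** if
$$\varphi(W',f_*x)=f_*\varphi(W,x)$$
for every pair $(W,x)$ over a type $P$, every $W':P\to\mathcal B$, and every family of module homomorphisms $f:W\to W'$. We write $\mathrm{Op}^{m,n}(B,A)$ for the group of linear operations.

Taking $f=0$ shows that linear operations are reduced, that is, $\varphi(W,0)=0$.

**Lemma 9.** *For every reduced $\psi:H^n(Q;WA)$ there is a linear operation $\varphi$ such that $\psi(a\oplus e)=(\varphi(a),0)$ for all $a$.*

*Proof.* The value of $\psi$ on a direct sum of pairs has one component for each summand. Define $\varphi(a)$ to be the first component of $\psi(a\oplus e)$. Then $\varphi$ is reduced.

Fix $a=(W,x)$ over $P$. The first component of $\psi(a\oplus-)$ is a class in $H^n(P\times Q;WA)$, with coefficients pulled back from $P$. By Corollary 7, the first component of $\psi(a\oplus b\oplus e)$ is independent of $b$. Taking $b=e$ shows that it equals $\varphi(a)$. By permuting summands, we obtain
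$$\varphi(a\oplus b)=(\varphi(a),\varphi(b)),\qquad\psi(a\oplus e\oplus e)=(\varphi(a),\varphi(e),\varphi(e))=(\varphi(a),0,0).$$
The second equation gives $\psi(a\oplus e)=(\varphi(a),0)$, since $e\oplus e\cong e$.

Now let $f:W\to W'$. The automorphism $g(w,w'):\equiv(w,w'+fw)$ of $W\oplus W'$ carries the class $(x,0)$ to $(x,f_*x)$. The first equation and invariance under $g$ give
$$\big(\varphi(W,x),\varphi(W',f_*x)\big)=g_*\big(\varphi(W,x),0\big)=\big(\varphi(W,x),f_*\varphi(W,x)\big).$$
So $\varphi$ is linear. ∎

The last step of this proof is a standard device in noncommutative function theory [KV14].

**Proposition 10.** *Restriction along $j_0$, followed by the projection $(W\oplus L^\infty)A\to WA$, is an isomorphism*
$$\pi_0\langle K(VB,m),VA\rangle_n\cong\mathrm{Op}^{m,n}(B,A),$$
*natural in $A$ and $B$.*

*Proof.* Consider the truncated loop space
$$X:\equiv\prod_{W:\mathcal B}\big(K(WB,m)\to_*K((W\oplus L^\infty)A,n+1)\big).$$
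The equivalence (1) respects zero sections. It therefore identifies $\langle K(VB,m),VA\rangle_{n+1}$ with $\lim X$, for a map $\theta:X\to_*X$.

An element of $\pi_jX$ is a reduced class $\psi=(\psi',\psi'')$ of degree $n+1-j$ on $Q$, with coefficients in $WA\oplus L^\infty A$. The action of $\theta$ is
$$(\theta\psi)(a)=(1\oplus c)_*\psi(a\oplus e).$$
The class $\psi''$ has constant coefficients, so $\psi''(a\oplus e)=\psi''(e\oplus e)=0$ by Corollary 7. Applying Lemma 9 to $\psi'$, we find that $\theta\psi=(\varphi,0)$ with $\varphi$ linear. Conversely, any linear $\varphi$ satisfies $\varphi(a\oplus e)=(\varphi(a),0)$, so $\theta$ fixes $(\varphi,0)$.

Thus $\pi_j\theta$ is idempotent, and its image is the group of linear operations. Lemma 2 with $j=1$ gives the result. ∎

The next lemma is a form of Pirashvili's vanishing lemma from functor homology (see [JP91]).

**Lemma 11.** *The projections induce an isomorphism $\mathrm{Op}^{m,n}(B,A)\oplus\mathrm{Op}^{m,n}(B',A)\cong\mathrm{Op}^{m,n}(B\oplus B',A)$.*

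*Proof.* Write an operation on the right as $\varphi(x,y)$, where $x:H^m(P;WB)$ and $y:H^m(P;WB')$. We must show that $\varphi(x,y)=\varphi(x,0)+\varphi(0,y)$.

Let $i_1,i_2$ and $p_1,p_2$ be the inclusions and projections of $W\oplus W$, and put $t:\equiv\varphi(i_{1*}x,i_{2*}y)$. Linearity gives
$$\varphi(x,y)=(p_1+p_2)_*t=p_{1*}t+p_{2*}t=\varphi(x,0)+\varphi(0,y).\qquad∎$$

### 3.4 Proof of Theorem 4

*Part (a).* We use Proposition 10 with $m=n=1$. A reduced class in $H^1(Q;WA)$ is a family of homomorphisms $\varphi_W:WB\to WA$. If it is linear, then $\varphi_L:B^{(\mathbb N)}\to A^{(\mathbb N)}$ commutes with all endomorphisms of $L$. Commuting with the matrix units forces $\varphi_L=f^{(\mathbb N)}$ for a unique additive map $f:B\to A$. Commuting with their scalar multiples makes $f$ a module homomorphism. Since $\mathcal B$ is connected, $\varphi_W=W\otimes f$ for all $W$.

*Part (b).* Call a family $Y$ over $Z$ **negligible** if $\sum_zY_z\to Z$ induces an isomorphism on $H^*(-;VA)$. By Mayer–Vietoris, a fibrewise pushout of negligible families is negligible.

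Write $K$ for the family $K(VB,m)$. Its cartesian powers are $K^i\simeq K(VB^i,m)$, and we write $K^{*j}$ for its join powers. By Proposition 10 and Lemma 11, the reduced cohomology of $K^i\times K$ is the direct sum of those of the two factors. So $K^i*K$ is negligible for all $i\geq1$, by Mayer–Vietoris.

Joins are associative and preserve pushouts in each variable. Hence $K^i*K^{*(j+1)}$ is the pushout of
$$K^i*K^{*j}\longleftarrow K^{i+1}*K^{*j}\longrightarrow K*K^{*j}.$$
By induction on $j$, the family $K^i*K^{*j}$ is negligible for all $i,j\geq1$. In particular, $K^{*j}$ is negligible for $j\geq2$.

Next we use the Ganea filtration, in the form given in [Rij17]:
$$G_j(z):\equiv\sum_{y:K(V_zB,m+1)}(\mathsf{pt}=y)^{*j}.$$
Here $G_1$ is contractible, and $G_{j+1}$ is the pushout of $G_j\leftarrow K^{*j}\to1$. In particular $G_2\simeq\Sigma K$, and its projection to $K(VB,m+1)$ is the counit.

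For $j\geq2$, the map $G_j\to G_{j+1}$ is an isomorphism on the cohomology of total spaces, because $K^{*j}$ is negligible. The projection $G_j\to K(VB,m+1)$ is $(2j-2)$-connected. Taking $j$ large in each degree, we see that the counit is an isomorphism on cohomology.

It follows that
$$\langle K(VB,m+1),VA\rangle_{n+1}\to\langle\Sigma K,VA\rangle_{n+1}\simeq\langle K,VA\rangle_n$$
is an isomorphism on all homotopy groups. It is a loop map between truncated types, so it is an equivalence.

*Part (c).* Take $B=R$ and $m=1$. By Proposition 10, we must show that every $\varphi:\mathrm{Op}^{1,n+1}(R,A)$ vanishes when $n\geq1$.

The tautological class $x:H^1(Q_\infty;V)$ is given by a family $T$ of $V$-torsors. Let $v:V$ act on $T\times(V\oplus R)$ by $(t,w,r)\mapsto(t+v,w-vr,r)$, and let $V'$ be the quotient. This gives a family of extensions of right modules over $Q_\infty$,
$$0\to V\xrightarrow{i}V'\to R\to0.\tag{2}$$
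Each of them merely splits, so $V'$ takes values in $\mathcal B$ and $0\to VA\to V'A\to A\to0$ is exact. The map $T\to V'$ sending $t$ to $[t,0,1]$ is equivariant, so $i_*x=0$. By linearity,
$$i_*\varphi(V,x)=\varphi(V',0)=0.$$

Hence $\varphi(V,x)$ lies in the image of the connecting map $H^n(Q_\infty;A)\to H^{n+1}(Q_\infty;VA)$. By Proposition 6, it is zero. Pulling back along $j_0$ gives $\varphi(a\oplus e)=0$ for the tautological pair $a$ over $Q$, and so $\varphi=0$.

Together with (a), this shows that the $n$-type $\mathsf E^n(R,A)$ is $(n-1)$-connected and has $\pi_n=A$. ∎

## 4 The Fibre Sequences and Yoneda Ext

We first extend the fibre sequences of [Fla23, CF23] to all degrees.

**Theorem 12.** *Let $A\to E\to B$ be a short exact sequence of modules. For every module $G$ and every $n$, there are fibre sequences*
$$\mathsf E^n(B,G)\to\mathsf E^n(E,G)\to\mathsf E^n(A,G),\qquad\mathsf E^n(G,A)\to\mathsf E^n(G,E)\to\mathsf E^n(G,B).$$
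*They induce natural long exact sequences of $\mathrm{DExt}$ in each variable.*

*Proof.* For each $m$ we have a fibre sequence $K(VA,m)\to K(VE,m)\to K(VB,m)$ over $Z$, natural in the short exact sequence. The first claim follows from Lemma 1 and Theorem 4(b), taking $m\geq n+2$. The second holds because Π-types and pointed mapping types preserve fibre sequences. ∎

Write $\mathrm{SES}_R(B,A)$ for the type of short exact sequences $A\to E\to B$. By [CF23, Section 2.2], for abelian groups $M$ and $M'$ there is a natural equivalence
$$\mathrm{SES}_{\mathbb Z}(M,M')\simeq\big(K(M,2)\to_*K(M',3)\big).$$

**Proposition 13.** *There is a natural equivalence $\mathrm{SES}_R(B,A)\simeq\mathsf E^1(B,A)$.*

*Proof.* By the cited result and Theorem 4(b), we have $\mathsf E^1(B,A)\simeq\prod_z\mathrm{SES}_{\mathbb Z}(V_zB,V_zA)$. Tensoring with $V$ maps $\mathrm{SES}_R(B,A)$ to this type. Paths between short exact sequences are compatible isomorphisms of the middle terms, so this map is an embedding by Theorem 4(a).

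For surjectivity, let $VA\to N\to VB$ be a short exact sequence of local systems. Let $E:\equiv\prod_z\mathrm{Hom}(V_z,N_z)$, which is a module by $(rf)(v):\equiv f(vr)$. Theorem 4(a) gives an exact sequence $0\to A\to E\to B$.

Since $\mathrm{DExt}^1(R,A)=0$, the pullback of $N$ along any map $V\to VB$ merely splits. So $E\to B$ is surjective. The evaluation map $VE\to N$ is then an isomorphism, by the short five lemma. ∎

Christensen and Flaten show that $\mathrm{YExt}^*(-,A)$ is a universal δ-functor [CF23]. The identity of $\mathrm{Hom}_R(-,A)$ therefore extends to natural maps $\kappa^n:\mathrm{YExt}^n(B,A)\to\mathrm{DExt}^n(B,A)$ which commute with the connecting maps $\delta$.

**Proposition 14.** *The map $\kappa^n$ is bijective for $n\leq1$ and injective for $n=2$. It is bijective for all $n$ if $B$ has a resolution by free modules of finite rank.*

*Proof.* Suppose that $\kappa^n$ is bijective for all modules. Any $y:\mathrm{YExt}^{n+1}(B,A)$ is merely of the form $\delta y'$, for some short exact sequence $B'\to E\to B$. If $\kappa y=0$, then $\kappa y'$ extends to $E$. Hence so does $y'$, and $y=0$. Thus $\kappa^{n+1}$ is injective. By exactness, its image contains every class which vanishes on pulling back along some epimorphism $E\to B$.

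By Proposition 13, every class of degree one has this property. This proves the first claim. The second follows by dimension shifting, since both theories vanish in positive degrees on $R^k$. ∎

## 5 The Universal Coefficient Spectral Sequence

### 5.1 Construction

For a type $X$ and a pointed type $K$, write $\bigvee_XK$ for the cofibre of $X\to X\times K$. A pointed map out of it is an $X$-indexed family of pointed maps out of $K$. Thus $\bigvee_X$ preserves suspensions, wedges, sequential colimits and the connectivity of maps. Unreduced homology is defined as in [Gra18, CS23]:
$$H_q(X;M):\equiv\mathrm{colim}_m\,\pi_{m+q}\big(\textstyle\bigvee_XK(M,m)\big).$$
Left multiplication on $R$ makes $H_q(X;R)$ into an $R$-module.

**Theorem 15.** *For every ring $R$, $R$-module $A$ and type $X$, there is a convergent first-quadrant spectral sequence, natural in $X$ and $A$:*
$$E_2^{p,q}=\mathrm{DExt}^p_R(H_q(X;R),A)\ \Longrightarrow\ H^{p+q}(X;A).$$

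Here $d_r$ has bidegree $(r,1-r)$. Convergence means that $H^n(X;A)$ has a finite filtration with quotients $E_\infty^{p,n-p}$. We need one lemma.

**Lemma 16.** *For $W:\mathcal B$ there is a natural isomorphism $W\otimes_RH_q(X;R)\cong H_q(X;W)$.*

*Proof.* For two $(m-1)$-connected pointed types, the map from the wedge to the product is $(2m-2)$-connected. Apply this to $K(M,m)$ and $K(M',m)$, and also to their images under $\bigvee_X$. It follows that $H_q(X;-)$ preserves finite direct sums. It also preserves sequential colimits, by Section 2.2.

Send $w\otimes\alpha$ to the image of $\alpha$ under the homomorphism $r\mapsto wr$. Being an isomorphism is a proposition, so we may assume that $W=L$. In that case the claim follows from the two preservation properties. ∎

*Proof of Theorem 15.* We write $H_q$ for $H_q(X;R)$.

*The chains on $X$.* Consider the families $Y_m:\equiv\bigvee_XK(V,m)$ over $Z$. Each $Y_m$ is $(m-1)$-connected, and the structure map $\Sigma Y_m\to Y_{m+1}$ is $2m$-connected. Put
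$$C_m:\equiv\mathrm{colim}_k\,\Omega^kY_{m+k}.$$
Then $C_m$ is $(m-1)$-connected and $C_m\simeq\Omega C_{m+1}$. The map $Y_m\to C_m$ is $(2m-2)$-connected, by the Freudenthal suspension theorem. By Lemma 16, we have $\pi_{m+q}C_m\cong VH_q$ as local systems on $Z$.

*The exact couple.* For $q\geq0$, let $C^q_m$ be the fibrewise $(m+q-1)$-connected cover of $C_m$. We have $C^q_m\simeq\Omega C^q_{m+1}$, and there are fibre sequences compatible with looping,
$$C^{q+1}_m\to C^q_m\to K(VH_q,m+q).\tag{3}$$
Define
$$D^{q,n}:\equiv\pi_0\langle C^q_m,VA\rangle_{m+n}\qquad(m\geq n+2).$$
Since $\Sigma C^q_m\to C^q_{m+1}$ is $2m$-connected, looping identifies these groups for different $m$. By Theorem 4(b),
$$\pi_0\langle K(VH_q,m+q),VA\rangle_{m+n}\cong\mathrm{DExt}^{n-q}(H_q,A),$$
where the groups are zero for $n<q$. These identifications respect the two maps induced by (3).

Apply Lemma 1 to (3), taking $m=n+3$ for the connecting map out of degree $n$. We obtain long exact sequences
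$$\cdots\to\mathrm{DExt}^{n-q}(H_q,A)\to D^{q,n}\to D^{q+1,n}\to\mathrm{DExt}^{n+1-q}(H_q,A)\to D^{q,n+1}\to\cdots.$$
With $D^{q,n}:\equiv D^{0,n}$ for $q<0$, these form an exact couple with the stated $E_2$-page.

*Convergence.* For $q>n$ the family $C^q_m$ is $(m+n)$-connected, so $D^{q,n}=0$. The exact couple is therefore bounded, and its spectral sequence converges to $D^{0,n}$, filtered by the kernels of the maps $D^{0,n}\to D^{q,n}$. (This algebraic step is constructive; see [vD18, Chapter 5].) Finally, for $m\geq n+2$ we have
$$\langle C_m,VA\rangle_{m+n}\simeq\langle Y_m,VA\rangle_{m+n}\simeq\big(X\to\langle K(V,m),VA\rangle_{m+n}\big)\simeq\big(X\to K(A,n)\big).$$
The last step uses Theorem 4(b) and (c). Hence $D^{0,n}\cong H^n(X;A)$.

A map of types induces maps of the fibre sequences (3), and a map of modules acts by postcomposition. This gives naturality. ∎

**Corollary 17.** *Let $n\geq1$, and suppose that $H_q(X;\mathbb Z)$ is finitely presented for all $q<n$. For every abelian group $A$ there is a natural short exact sequence*
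$$0\to\mathrm{YExt}^1_{\mathbb Z}(H_{n-1}(X;\mathbb Z),A)\to H^n(X;A)\to\mathrm{Hom}(H_n(X;\mathbb Z),A)\to0.$$

*Proof.* By Smith normal form, a finitely presented abelian group is merely the cokernel of an injection $\mathbb Z^k\to\mathbb Z^l$. Theorems 4(c) and 12 then give $E_2^{p,q}=0$ for $p\geq2$ and $q<n$. In total degree $n$ only $E_2^{0,n}$ and $E_2^{1,n-1}$ remain, and all differentials into or out of them vanish. Proposition 14 identifies these two terms. ∎

### 5.2 Yoneda Ext Does Not Suffice

Our countermodel is a variant of the known presheaf models in which not every type is covered by a set.

**Proposition 18.** *There is an ∞-topos containing a proposition $X$ for which no first-quadrant spectral sequence with $E_2^{p,q}=\mathrm{YExt}^p_{\mathbb Z}(H_q(X;\mathbb Z),\mathbb Z)$ converges to $H^{p+q}(X;\mathbb Z)$.*

*Proof.* Consider the ∞-category with objects $0$ and $1$, with $\mathrm{Map}(0,1)=S^1$, and with no other nonidentity maps. Its classifying space is $S^2$. Adjoin a terminal object $2$, and take presheaves on the result. The global sections functor $\Gamma$ is evaluation at $2$, so it preserves limits, colimits and truncations.

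Let $X$ be contractible at $0$ and $1$, and empty at $2$. Its colimit is $S^2$. Since $K(\mathbb Z,2)$ is a constant presheaf, we get
$$\Gamma H^2(X;\mathbb Z)\cong H^2(S^2;\mathbb Z)\cong\mathbb Z.$$

Homology is computed objectwise. So $H_q(X;\mathbb Z)=0$ for $q>0$, and $H_0(X;\mathbb Z)$ is the free abelian group $\mathbb Z[X]$. The sets of this model are the ordinary presheaves on the poset $0<1<2$, and among these $X$ is represented by $1$. Hence every global short exact sequence ending in $\mathbb Z[X]$ splits.

A global element of $\mathrm{YExt}^2(\mathbb Z[X],\mathbb Z)$ is represented by a splice of two global short exact sequences, since $\Gamma$ preserves surjections. One of these splits, so the element is zero.

Thus $\Gamma E_2^{p,q}=0$ whenever $p+q=2$. As $\Gamma$ is exact, convergence would give $\Gamma H^2(X;\mathbb Z)=0$, a contradiction. ∎

By Theorem 15, in this model $\mathrm{DExt}^2(\mathbb Z[X],\mathbb Z)\cong H^2(X;\mathbb Z)$. So $\kappa^2$ need not be surjective.

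## 6 The Derived Category

### 6.1 The Definition

A **spectrum** is a sequence of small pointed types $Y_k$ with pointed equivalences $Y_k\simeq\Omega Y_{k+1}$. We write $Y[k]$ for its shifts, and $HM$ for the spectrum $(K(M,k))_k$. For families of spectra over $Z$ we put
$$\mathrm{Map}_Z(Y,Y'):\equiv\prod_{z:Z}\lim_m\big(Y(z)_m\to_*Y'(z)_m\big),\qquad\Psi_kY:\equiv\mathrm{Map}_Z(HV,Y[k]).$$
Fix a basis $v_0,v_1,\dots$ of $V_{z_0}$. Evaluation at $v_i$ is a pointed map $\mathrm{ev}_i:\Psi_kY\to Y(z_0)_k$.

**Definition 19.** The **derived category** $\mathsf D(R)$ is the type of families $Y$ of spectra over $Z$ such that, for every $k$, the map
$$\mathrm{colim}_n\,(\Omega\Psi_kY)^n\to\Omega Y(z_0)_k,\qquad(f_0,\dots,f_{n-1})\mapsto\Omega\mathrm{ev}_0(f_0)\cdots\Omega\mathrm{ev}_{n-1}(f_{n-1})$$
is an equivalence. Here the colimit is taken along the maps which append the trivial loop. The mapping types of $\mathsf D(R)$ are given by $\mathrm{Map}_Z$.

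The condition is a proposition. It says that $Y(z_0)$ is the direct sum of countably many copies of the spectrum $\Psi Y$. Since $\mathsf D(R)$ is a subtype of the families of spectra, it inherits their composition.

**Proposition 20.** *For a local system $N$ on $Z$, the family $HN$ lies in $\mathsf D(R)$ if and only if $N\cong VA$ for some module $A$. Moreover,*
$$\mathrm{Map}_Z\big(H(VB),H(VA)[n]\big)\simeq\mathsf E^n(B,A).$$

*Proof.* The last claim is Theorem 4(b).

Suppose that $N=VA$. Then $\Psi_kHN\simeq K(A,k)$ by Theorem 4(c), and on $\pi_k$ the map $\mathrm{ev}_i$ is $a\mapsto v_i\otimes a$. So the condition holds, because $A^{(\mathbb N)}\cong V_{z_0}A$.

Conversely, put $A:\equiv\prod_z\mathrm{Hom}(V_z,N_z)$. The condition for $k=1$ says that the evaluation map $VA\to N$ is bijective at $z_0$. Since $Z$ is connected, it is bijective everywhere. ∎

### 6.2 The Interpretation in an ∞-Topos

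**Theorem 21.** *Let $R$ be a ring in an ∞-topos $\mathcal X$. The functor $\Phi:N\mapsto V\otimes_RN$ from $R$-module spectra in $\mathcal X$ to spectra in $\mathcal X/Z$ is fully faithful. Its image consists of the objects satisfying the condition which defines $\mathsf D(R)$.*

In particular, $\mathrm{DExt}^n(B,A)$ interprets as $\pi_{-n}$ of the internal mapping spectrum of $R$-modules. In spaces we recover the classical Ext groups and the unbounded derived ∞-category [Lur17, Remark 7.1.1.16].

We do not assume that $\mathcal X$ is hypercomplete or that $N$ is bounded. We must therefore replace the uses of truncatedness in Section 3.

For the rest of this section, $P$ is an object of $\mathcal X$. For a spectrum $M$ over $P$ and $n\in\mathbb Z$, we write $H^n(P;M)$ for the ordinary group $\pi_{-n}$ of its spectrum of sections. Pairs over $P$ are defined as before, and $WN$ means $W\otimes_RN$. The first lemma replaces Proposition 6.

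**Lemma 22.** *The reduced suspension spectrum $\Sigma^\infty Q_\infty$ is zero.*

*Proof.* Put $\Lambda=\Sigma^\infty_+Q$. For a pair $a$ over $P$, the map $a\oplus-$ induces an endomorphism $\mu_a$ of $\Lambda$ over $P$. Up to homotopy, $\mu_a\mu_b=\mu_{a\oplus b}=\mu_b\mu_a$. In particular, $\mu_e$ is idempotent.

Idempotents split in a triangulated category with countable sums [BN93]. So there are maps $\rho:\Lambda\to\Lambda'$ and $i:\Lambda'\to\Lambda$ with $\rho i=1$ and $i\rho=\mu_e$. Put $\chi(a)=\rho\mu_ai$. Then $\chi(a\oplus b)=\chi(a)\chi(b)$ and $\chi(e)=1$.

Since $Q$ is connected, every pair is locally isomorphic to $e$. Hence $\chi(a)$ is locally an equivalence, and so it is an equivalence. Lemma 5 now gives $\chi(a)=1$. Therefore $\mu_{a\oplus e}=i\chi(a)\rho=\mu_e$.

Take $a$ to be the tautological pair over $Q$, and evaluate this equation at the point $e$. We find that $\Sigma^\infty_+s$ is homotopic to $\Sigma^\infty_+$ of the constant map. So $\Sigma^\infty s$ is null, and the claim follows from (1). ∎

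**Lemma 23.** *For every $R$-module spectrum $N$, the functor $\Phi$ induces a bijection $\pi_0\mathrm{Map}(R,N)\to\pi_0\mathrm{Map}(\Phi R,\Phi N)$.*

*Proof.* By Lemma 22, we have $H^*(P;M)\cong H^*(P\times Q_\infty;M)$ for every spectrum $M$ over $P$. So Corollary 7 holds for such $M$. The proofs of Lemmas 9 and 11 use only that corollary and the additivity of cohomology in its coefficients. They therefore hold with $N$ in place of $A$.

The same goes for Proposition 10, with the Milnor sequence in place of Lemma 2. The $\lim^1$ term vanishes because the transition maps are idempotent.

The proof of Theorem 4(b) then shows that $G_j\to G_{j+1}$ is an isomorphism on cohomology with coefficients in $VN$, for $j\geq2$. Instead of the connectivity estimate, we use that $\mathrm{colim}_jG_j\simeq K(VB,m+1)$. This holds because the join powers of an inhabited type have contractible colimit [Rij17]. We conclude that
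$$\pi_0\mathrm{Map}(\Phi R,\Phi N)\cong\mathrm{Op}^{1,1}(R,N).$$
Under this isomorphism, a map $u:R\to N$ goes to the operation $\varphi_u(W,x)=(W\otimes u)_*x$. It remains to show that $u\mapsto\varphi_u$ is bijective.

For injectivity, take $P=S^1$ and $W=L$. Let $x$ be the generator of $H^1(S^1;\mathbb Z)$ times the first basis vector. Then the first component of $\varphi_u(L,x)$ is the suspension of $u$, which determines $u$.

For surjectivity, let $\varphi$ be a linear operation. Tensoring (2) with $N$ gives a fibre sequence $VN\to V'N\to N$ over $Q_\infty$, with connecting map $\delta$. As before, $i_*\varphi(V,x)=0$. So $\varphi(V,x)=\delta u$ for some
$$u\in H^0(Q_\infty;N)\cong H^0(1;N)\cong\pi_0\mathrm{Map}(R,N).$$
The torsor $T$ is the fibre of $V'\to R$ over $1$, so $\delta1=\pm x$. By naturality of $\delta$ in $N$, we get $\delta u=\varphi_{\pm u}(V,x)$. A linear operation is determined by its value on $(V,x)$, as we saw in the proof of Theorem 4(c). Hence $\varphi=\varphi_{\pm u}$. ∎

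*Proof of Theorem 21.* Apply Lemma 23 to all shifts of $N$, in every slice $\mathcal X/U$. This shows that $\mathrm{Map}(N',N)\to\mathrm{Map}(\Phi N',\Phi N)$ is an equivalence whenever $N'$ is a shift of $R\otimes\Sigma^\infty_+U$. These objects generate the $R$-module spectra under colimits, and $\Phi$ preserves colimits. So $\Phi$ is fully faithful.

The right adjoint $\Psi$ of $\Phi$ sends $Y$ to a module with underlying spectrum $(\Psi_kY)_k$. An object $Y$ lies in the image of $\Phi$ exactly when the counit $V\otimes_R\Psi Y\to Y$ is an equivalence. Since $Z$ is connected, this can be checked over $z_0$. There the counit is the map $\bigoplus_i\Psi Y\to Y(z_0)$ with components $\mathrm{ev}_i$.

A countable sum of spectra is a sequential colimit of finite products, and both are computed levelwise. After looping each level once, the counit therefore becomes the map of Definition 19. ∎

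## 7 Conclusion

We have constructed small Ext groups in HoTT, with deloopings and fibre sequences in every degree, and used them to prove the universal coefficient theorem for cohomology. They agree with Yoneda Ext in low degrees and for modules with resolutions by free modules of finite rank. In general the two differ, and Proposition 18 shows that the change of definition is needed. Theorem 21 shows that the construction captures the whole derived category in every ∞-topos.

The proofs have not been formalised. We have also not treated derived tensor products, which would be the natural route to the Künneth theorem and to the universal coefficient theorem for homology.

## References

[BDH80] G. Baumslag, E. Dyer and A. Heller. The topology of discrete groups. *J. Pure Appl. Algebra* 16, 1980.

[BDR18] U. Buchholtz, F. van Doorn and E. Rijke. Higher groups in homotopy type theory. *LICS*, 2018.

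[BN93] M. Bökstedt and A. Neeman. Homotopy limits in triangulated categories. *Compositio Math.* 86, 1993.

[Buc19] U. Buchholtz. Higher structures in homotopy type theory. arXiv:1807.02177.

[CF23] J. D. Christensen and J. G. T. Flaten. Ext groups in homotopy type theory. arXiv:2305.09639.

[CS23] J. D. Christensen and L. Scoccola. The Hurewicz theorem in homotopy type theory. arXiv:2007.05833.

[Dja09] A. Djament. Autour des résultats d'annulation cohomologique de Scorichenko. arXiv:0908.4492.

[DM94] B. I. Dundas and R. McCarthy. Stable K-theory and topological Hochschild homology. *Ann. of Math.* 140, 1994.

[Eck26] T. Eckl. Grothendieck's equality vs Voevodsky's equality. arXiv:2604.00747.

[Fla23] J. G. T. Flaten. Formalising Yoneda Ext in univalent foundations. *ITP*, 2023. arXiv:2302.12678.

[Gra18] R. Graham. Synthetic homology in homotopy type theory. arXiv:1706.01540.

[JP91] M. Jibladze and T. Pirashvili. Cohomology of algebraic theories. *J. Algebra* 137, 1991.

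[KV14] D. S. Kaliuzhnyi-Verbovetskyi and V. Vinnikov. *Foundations of Free Noncommutative Function Theory*. AMS, 2014.

[Lur17] J. Lurie. *Higher Algebra*. 2017.

[Qui76] D. Quillen. Characteristic classes of representations. In *Algebraic K-Theory*, Lecture Notes in Math. 551, 1976.

[Rij17] E. Rijke. The join construction. arXiv:1701.07538.

[SDR20] K. Sojakova, F. van Doorn and E. Rijke. Sequential colimits in homotopy type theory. *LICS*, 2020.

[Shu19] M. Shulman. All (∞,1)-toposes have strict univalent universes. arXiv:1904.07004.

[Uni13] The Univalent Foundations Program. *Homotopy Type Theory: Univalent Foundations of Mathematics*. Institute for Advanced Study, 2013.

[vD18] F. van Doorn. *On the Formalization of Higher Inductive Types and Synthetic Homotopy Theory*. PhD thesis, 2018. arXiv:1808.10690.

[Wag72] J. B. Wagoner. Delooping classifying spaces in algebraic K-theory. *Topology* 11, 1972.
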